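\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{problem}[definition]{Problem}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Ad}{\mathsf{A}}
\newcommand{\Do}{\mathsf{D}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{No Finite Variable Axioms for Algebras of Relations without Complement or without Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A class is \emph{finite variable axiomatisable} if it is defined by a set of first-order sentences, possibly infinite, written with a fixed finite stock of reusable variables. Hirsch and Hodkinson asked whether the representable relation algebras form such a class.

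We prove that the answer is negative once either complement or converse is removed, whatever else is removed as well, provided that union and composition remain. This covers semirings of relations, relational Kleene algebras, positive relation algebras and Boolean monoids. We prove the same for the demonic semilattice and lattice classes $R(\sqcup,;)$ and $R(\sqcup,\sqcap,;)$, in contrast with the class $R(\sqsubseteq,;)$ for demonic refinement. The results hold even for infinitary sentences, and in the absence of complement they are witnessed by finite algebras.
\end{abstract}

\section{Introduction and Motivation}
The signature of relation algebra is $(0,1,-,\cup,\cap,1',{}^\smile,;)$. Reasoning about programs brings in further operations on binary relations. These include transitive closure, the antidomain $\Ad(R)=\{(x,x):x\notin\dom(R)\}$, the domain $\Do(R)=\Ad(\Ad(R))$, the range $\Do(R^\smile)$, and demonic join, meet and composition:
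\begin{align*}
R\sqcup S&=\Do(R);\Do(S);(R\cup S),\\
R\sqcap S&=(R\cap S)\cup(\Ad(S);R)\cup(\Ad(R);S),\\
R*S&=\Ad(R;\Ad(S));R;S.
\end{align*}
Demonic refinement $R\sqsubseteq S$ means $R\sqcup S=S$. By a \emph{signature} we mean any selection $\Sigma$ from these operations and the predicates $\subseteq,\sqsubseteq$. A \emph{representation} is an isomorphism onto a $\Sigma$-structure of binary relations over some base set, and $R(\Sigma)$ is the class of representable structures. As for relation algebras, $1$ is an equivalence relation and complements are taken within it. Our results are unchanged if $1$ is required to be universal.

Few of these classes have finite axiomatisations. Monk \cite{Monk} proved that the class RRA of representable relation algebras has none, and the same is known for many weaker signatures \cite{And91,AM,HM}. An infinite axiomatisation may nevertheless be simple. Hirsch and \v Semrl \cite{HS20} showed that $R(\sqsubseteq,;)$ needs infinitely many axioms, but they generated these by a recursion on two auxiliary predicates. The predicates have at most three arguments and each step quantifies at most four further variables, so seven variables suffice for all of their axioms. They went on to ask about axioms for $R(\sqcup,;)$ and $R(\sqcup,\sqcap,;)$, and later ruled out finite sets of axioms for both \cite{HS21}. Can these classes, or their angelic counterparts, be defined with finitely many variables?

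For RRA this question is \cite[Problem 1]{HH}, and it is recorded as open in \cite{ANT,EH22}. J\'onsson \cite{Jon} excluded finite variable \emph{equational} axiomatisations, and Egrot and Hirsch \cite{EH22} excluded axiomatisations of bounded quantifier depth. Reusable variables are harder to control. As observed in \cite{EH22}, two of them can count the atoms of a finite relation algebra, and so they separate the examples used there. A conditional approach is given in \cite{EH21}. The undecidability theorems of \cite{HJ,HS21,Neu} do not settle the question either, since an infinite theory in finitely many variables can have an undecidable class of finite models.

We prove that $R(\Sigma)$ is not finite variable axiomatisable in each of the following cases.
\begin{itemize}
\item $\Sigma$ omits complement and contains $(\cup,;)$, $(\sqcup,;)$ or $(\sqcup,*)$ (Theorem~\ref{thm:pos}).
\item $\Sigma$ omits converse and contains $(-,\cup,;)$ or $(-,\cap,;)$ (Theorem~\ref{thm:bool}).
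\end{itemize}
This answers the question for every reduct of the relation algebra signature that has union and composition, except those that keep both complement and converse. We do not settle the case of RRA itself.

Our obstruction to representability is an unsolvable system of parity equations, as in Tseitin \cite{Tse}. We hide it from formulas with few variables by the method of Cai, F\"urer and Immerman \cite{CFI}. That method requires each element of a structure to carry information about only a few unknowns, whereas a join of many elements would normally record all the unknowns at once. The main work is to prevent this. We arrange the unknowns in chains, so that an element which records one unknown loses all information about those below it. Without complement this can be done in a finite lattice or semilattice. With complement we use clopen sets in a space where the points for each unknown are limits of the points for all lower ones.

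\section{Parity on the Torus}
Fix $m\geq5$ and divide the torus into $m\times m$ squares. Its \emph{cells} are the vertices, edges and faces, always denoted by $u$, $e$ and $f$ respectively. A \emph{link} is an incident pair $ue$, $ef$ or $uf$, and a \emph{flag} is a pairwise incident triple $(u,e,f)$. Each flag contains three links and each link belongs to exactly two flags.

A \emph{twist} is a function $w$ from flags to $\F$. It is \emph{odd} if its values sum to $1$. We write $1_\varphi$ for the twist that is nonzero only at the flag $\varphi$. A function $g$ from links to $\F$ determines the twist
\[\partial g(u,e,f)=g(ue)+g(ef)+g(uf).\]
Summing over all flags counts each link twice, so $\partial g$ is never odd.

A flag lies in the row of squares that contains its face. A row is \emph{clear} of a set $S$ of links if none of its flags contains a link from $S$.

\begin{lemma}\label{lem:rows}
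Let $|S|<m/2$. Some row is clear of $S$. If the flags $\varphi,\psi$ lie in rows clear of $S$, then $1_\varphi+1_\psi=\partial g$ for some $g$ vanishing on $S$.
\end{lemma}
\begin{proof}
Call a face bad if one of its flags contains a link from $S$. There are fewer than $m$ bad faces, so some row and some column have none. Join two flags when they share a link. The eight flags of a face form a cycle, and the cycles of adjacent faces are joined. Using the rows of $\varphi,\psi$ and a column without bad faces, we find a path from $\varphi$ to $\psi$ whose links avoid $S$. Let $g$ count the uses of each link on this path, modulo $2$.
\end{proof}

\begin{definition}\label{def:local}
Let $(\A_w)$ be a family of algebras indexed by the twists, with a common universe and with operations of arity at most two. The family is \emph{$(k,K)$-local} if every $k$-tuple $\bar c$ of elements has a set $S(\bar c)$ of at most $K$ links with the following properties.
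\begin{enumerate}\renewcommand{\theenumi}{\Roman{enumi}}
\item\label{loc1} If $w,w'$ agree on all flags containing a link from $S(\bar c)$, then each basic operation, applied to entries of $\bar c$, has the same value in $\A_w$ and $\A_{w'}$.
\item\label{loc2} If $g$ vanishes on $S(\bar c)$, then for each $w$ some isomorphism $\A_w\to\A_{w+\partial g}$ fixes $\bar c$.
\end{enumerate}
\end{definition}

The next lemma is the pebble game argument of \cite{CFI}, in the form that we need. Throughout, a $k$-variable sentence may use terms of any depth, as well as infinite conjunctions and disjunctions.

\begin{lemma}\label{lem:game}
If $(\A_w)$ is $(k+3,K)$-local and $m>4K$, then for some odd $w$ the algebras $\A_0$ and $\A_w$ satisfy the same $k$-variable sentences.
\end{lemma}
\begin{proof}
Three extra variables $z,z',z''$ suffice to remove nested terms. Replace $t_1=t_2$ by $\exists z(z=t_1\wedge z=t_2)$, replace $z=t_1\circ t_2$ by
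\[\exists z'\exists z''(z=z'\circ z''\wedge z'=t_1\wedge z''=t_2),\]
treat the other operations likewise, and continue with the roles of $z,z',z''$ permuted. So we may work with unnested formulas in $k+3$ variables.

Take any $(k+3)$-tuple $\bar c_0$ and a flag $\varphi_0$ in a row clear of $S(\bar c_0)$, and let $w=1_{\varphi_0}$. Say that $(k+3)$-tuples $\bar a$ in $\A_0$ and $\bar b$ in $\A_w$ \emph{match} if there are isomorphisms $\alpha:\A_0\to\A_{w_1}$ and $\beta:\A_w\to\A_{w_2}$ such that $\alpha\bar a=\beta\bar b=\bar c$, say, and $w_1+w_2=1_\varphi$ for a flag $\varphi$ in a row clear of $S(\bar c)$. The tuple $\bar c_0$ matches itself. By \eqref{loc1}, matching tuples satisfy the same unnested atomic formulas.

Suppose that $\bar a,\bar b$ match and that $\bar a'$ results from changing one entry of $\bar a$. Put $\bar c'=\alpha\bar a'$. Lemma~\ref{lem:rows} gives a flag $\psi$ in a row clear of $S(\bar c)\cup S(\bar c')$, and a function $g$ vanishing on $S(\bar c)$ with $\partial g=1_\varphi+1_\psi$. Let $\beta'$ be $\beta$ followed by an isomorphism $\A_{w_2}\to\A_{w_2+\partial g}$ that fixes $\bar c$. Then $(\beta')^{-1}\bar c'$ matches $\bar a'$, and it agrees with $\bar b$ outside the changed position. A change in $\bar b$ is answered symmetrically. By induction on formulas, matching tuples satisfy the same unnested formulas in $k+3$ variables.
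\end{proof}

We shall also use the parity equations in a grouped form. For a vertex or face $c$, let $D_c$ be the set of functions from the four edges incident with $c$ to $\F$. Call $x\in D_u$ and $y\in D_f$ \emph{$w$-compatible} if $x(e)+y(e)+w(u,e,f)$ has the same value for all $e$ such that $(u,e,f)$ is a flag. There are two such edges if $u$ is a corner of $f$, and otherwise the condition is vacuous. A \emph{$w$-solution} $\sigma$ chooses $\sigma_c\in D_c$ for each vertex and face, so that every pair $\sigma_u,\sigma_f$ is $w$-compatible.

\begin{lemma}\label{lem:sol}
If $w$ is odd then there is no $w$-solution. Every $0$-compatible pair $x\in D_u$, $y\in D_f$ extends to a $0$-solution, and hence so does every single member of any $D_c$.
\end{lemma}
\begin{proof}
Given a $w$-solution, put $g(ue)=\sigma_u(e)$ and $g(ef)=\sigma_f(e)$, and let $g(uf)$ be the common value in the definition of compatibility. Then $w=\partial g$, so $w$ is not odd.

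For the second claim, consider the graph whose nodes are the vertices and faces and whose arcs are the links between them. It is again a square grid on the torus, and it remains connected when $u$ and $f$ are deleted. Each arc at a node $c$ lies between two consecutive edges incident with $c$. Let a member of $D_c$ \emph{mark} the arc if it takes different values on these two edges. The possible markings at $c$ are exactly the sets of arcs of even size, and $0$-compatibility means agreement on the common arc, if there is one. So we need a set of arcs, of even degree at every node, that agrees with $x$ at $u$ and with $y$ at $f$. Start with the arcs marked by $x$ or $y$. There is an even number of nodes of odd degree, and $u,f$ are not among them. Pair these nodes off and add, modulo $2$, a path avoiding $u,f$ for each pair.
\end{proof}

\section{Twisting $(\cup,\cap,;)$}
In abstract structures we write $+,\cdot,\circ$ for $\cup,\cap,;$. Call a representation \emph{ordered} if its base is finite and carries a partial order, not linear, such that every represented relation is reflexive and is contained in that order.

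List the cells as $c_1,\dots,c_M$, first the vertices, then the edges, then the faces. Put $\pi(c_i)=2^i$ and $N=2^M$. The \emph{length} of a link $\xi=cc'$, with the cell of lower dimension written first, is $|\xi|=\pi(c')-\pi(c)$. These lengths are positive, even, less than $N$ and pairwise distinct.

\begin{definition}
The elements of $\Lat_w$ are the symbols $[i]$ for $1\leq i\leq N$, of length $i$, and the \emph{literals} $[\xi,\alpha]$ for links $\xi$ and $\alpha\in\F$, of length $|\xi|$. The lattice order is generated by $[1]<\dots<[N]$ and
\[[\,|\xi|-1\,]<[\xi,\alpha]<[\,|\xi|\,].\]
For each flag $(u,e,f)$ let
\[[ue,\alpha]\circ[ef,\beta]=[uf,\alpha+\beta+w(u,e,f)].\]
Every other product of elements of lengths $i$ and $j$ is $[\min(i+j,N)]$.
\end{definition}

\begin{lemma}\label{lem:L}
The family $(\Lat_w)$ is $(k,k)$-local for every $k$. The algebra $\Lat_0$ has an ordered $(\cup,\cap,;)$-representation. If $w$ is odd then $\Lat_w\notin R(\cup,\cap,;)$.
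\end{lemma}
\begin{proof}
Let $S(\bar c)$ consist of the links occurring in $\bar c$. Condition \eqref{loc1} is immediate. For \eqref{loc2}, fix each $[i]$ and send $[\xi,\alpha]$ to $[\xi,\alpha+g(\xi)]$.

We represent $\Lat_0$ on the pairs $(p,\chi)$, where $0\leq p\leq N$ and $\chi$ maps cells to $\F$. Distinct points are ordered by strict increase of $p$. Every element relates each point to itself. For distinct points $(p,\chi)$ and $(q,\chi')$, put the pair
\begin{itemize}
\item in $[i]$ if $0<q-p\leq i$,
\item in $[cc',\alpha]$ if $0<q-p<|cc'|$, or if $q-p=|cc'|$ and $\chi(c)+\chi'(c')=\alpha$.
\end{itemize}
This is a lattice embedding. Let $a,b$ have lengths $i,j$. Their relational composite lies between $[1]$ and $[\min(i+j,N)]$. Consider a pair as above with $2\leq q-p\leq i+j$. Write $q-p=i'+j'$ with $1\leq i'\leq i$ and $1\leq j'\leq j$, and look for an intermediate point $(p+i',\chi'')$. Each of $a,b$ prescribes at most one value of $\chi''$. They prescribe values at the same cell only when $q-p=i+j$, $a=[ue,\alpha]$ and $b=[ef,\beta]$ for a flag $(u,e,f)$. In that case $i'=i$ is forced, and an intermediate point exists exactly when $\chi(u)+\chi'(f)=\alpha+\beta$. So composition is represented correctly.

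Now let $\theta$ be any representation of $\Lat_w$, and take $(x_0,x_N)\in[N]^\theta\setminus[N-1]^\theta$. Since $[N]=[1]^N$, there is a path $x_0,\dots,x_N$ with all steps in $[1]^\theta$. Let $\xi=cc'$ be a link. The pair $(x_{\pi(c)},x_{\pi(c')})$ lies in $[\,|\xi|\,]^\theta$. It does not lie in $[\,|\xi|-1\,]^\theta$, for otherwise the remaining steps would put $(x_0,x_N)$ in $[N-1]^\theta$. Hence it lies in $[\xi,g(\xi)]^\theta$ for exactly one value $g(\xi)$. Composing along each flag gives $g(uf)=g(ue)+g(ef)+w(u,e,f)$. Thus $w=\partial g$ is not odd.
\end{proof}

\section{Twisting $(\cup,;)$}
The last proof used intersection to make $g(\xi)$ unique. Without intersection we need a different construction, in which a violated equation is detected along a single path.

Arrange a set of \emph{types} in five layers: a symbol $s$, then the vertices, then a symbol $h$, then the faces, then a symbol $t$. A \emph{block} is a pair of types, the first in an earlier layer than the second. The blocks $(s,u)$ and $(u,t)$ carry the four links $ue$, and the blocks $(s,f)$ and $(f,t)$ carry the four links $ef$. The block $(u,f)$ carries the link $uf$ if $u$ is a corner of $f$. No other block carries a link.

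An \emph{entry} for a block is either $1$, or a set of literals on its links that contains no complementary pair $[\xi,0],[\xi,1]$. We read a set as a disjunction, write $0$ for the empty set, and call entries other than $0,1$ \emph{proper}. The sum of two entries is their union when this is an entry of the second kind, and is $1$ otherwise.

Entries for $(\rho,\rho')$ and $(\rho',\rho'')$ have a product, which is an entry for $(\rho,\rho'')$. When each factor is a single literal or $1$, the product is $1$ with the following exceptions, in the first two of which $(u,e,f)$ is a flag:
\begin{align*}
[ue,\alpha][uf,\gamma]&=[ef,\alpha+\gamma+w(u,e,f)]&&\text{along }(s,u,f),\\
[uf,\gamma][ef,\beta]&=[ue,\gamma+\beta+w(u,e,f)]&&\text{along }(u,f,t),\\
[\xi,\alpha][\xi,\alpha+1]&=0&&\text{along }(s,u,t)\text{ and }(s,f,t).
\end{align*}
Extend this to sets of literals by summing over their members. In particular, any product with $0$ is $0$.

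Fix linear orders $\prec$ on the vertices and on the faces, and order the pairs $(u,f)$ lexicographically.

\begin{definition}
A \emph{matrix} $r$ assigns an entry to each block. It is \emph{narrow} if
\begin{align*}
r_{su}\text{ proper},\ u'\prec u&\Rightarrow r_{su'}=1,&
r_{ft}\text{ proper},\ f'\prec f&\Rightarrow r_{f't}=1,\\
r_{ut}\text{ proper},\ u'\succ u&\Rightarrow r_{u't}=1,&
r_{sf}\text{ proper},\ f'\succ f&\Rightarrow r_{sf'}=1,
\end{align*}
and $r_{u'f'}=1$ whenever $r_{uf}$ is proper and $(u',f')\succ(u,f)$. The algebra $\K_w$ consists of the narrow matrices, with entrywise sum and with $r\circ r'=r+r'+rr'$, where $rr'$ is the matrix product.
\end{definition}

These operations preserve narrowness. For sums, a proper entry of $r+r'$ must be proper in $r$ or in $r'$. A proper entry of $rr'$ can arise in only two ways. It may lie at $(s,f)$ and come from proper entries $r_{su},r'_{uf}$. Then for $f'\succ f$ we have $r'_{uf'}=1$, so $(rr')_{sf'}=1$. Or it may lie at $(u,t)$ and come from proper entries $r_{uf},r'_{ft}$. Then for $u'\succ u$ we have $r_{u'f}=1$, so $(rr')_{u't}=1$.

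\begin{lemma}\label{lem:K0}
The family $(\K_w)$ is $(k,17k)$-local for every $k$, and $\K_0$ has an ordered $(\cup,;)$-representation.
\end{lemma}
\begin{proof}
A narrow matrix has at most one proper entry of each of the five kinds, so at most $17$ links occur in it. Locality follows as in Lemma~\ref{lem:L}, by replacing each literal $[\xi,\alpha]$ with $[\xi,\alpha+g(\xi)]$.

For the representation take disjoint sets $X_\rho$, ordered by layers. Here $X_s,X_t$ are singletons, $X_u=D_u$, $X_f=D_f$, and $X_h$ is the set of $0$-solutions. Interpret the entries as follows.
\begin{itemize}
\item In a block involving $s$ or $t$, the entry $1$ is the full product. A literal $[ue,\alpha]$ or $[ef,\alpha]$ requires the point in $X_u$ or $X_f$ to take the value $\alpha$ at $e$.
\item In $(u,f)$, the entry $1$ is $0$-compatibility. The literal $[uf,\gamma]$ requires $x(e)+y(e)=\gamma$ for both flags $(u,e,f)$.
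\item In $(u,h)$, the entry $1$ relates $x$ to $\sigma$ when $x+\sigma_u$ is constant. In $(h,f)$ it relates $\sigma$ to $y$ when $y+\sigma_f$ is constant.
\end{itemize}
Sets of literals are interpreted as unions. In each block this interpretation is injective and preserves sums. It suffices to check products whose factors are literals or $1$.

Along $(s,u,h)$, each solution is related to two complementary vectors, one of which satisfies any given literal. Along $(s,u,t)$, two literals can be satisfied together unless they are complementary. Along $(s,u,f)$, fix $y\in D_f$. If $u$ is not a corner of $f$, every $x$ is compatible with $y$. Otherwise $[uf,\gamma]$ forces $x(e)=y(e)+\gamma$ on the two edges for which $(u,e,f)$ is a flag and leaves the other two values free, while the entry $1$ allows either $\gamma$. These are the stated products. Along $(s,h,f)$, $(s,h,t)$ and $(u,h,f)$ we need the product of $1$ with $1$ to be $1$. This follows from Lemma~\ref{lem:sol}, since adding constants does not affect compatibility. The other four triples of layers are mirror images of those considered.

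Finally, represent a matrix by the identity relation together with the union of its entries.
\end{proof}

\begin{lemma}\label{lem:Kw}
If $w$ is odd then $\K_w\notin R(\cup,;)$.
\end{lemma}
\begin{proof}
Suppose that $\theta$ is a representation. Let $E_{\rho\rho'}$ have entry $1$ at $(\rho,\rho')$ and $0$ elsewhere. There is a greatest matrix whose $(s,t)$-entry is $0$, and $E_{st}$ is not below it. So we can choose $(x_s,x_t)\in E_{st}^\theta$ such that
\begin{equation}\label{eq:avoid}
r_{st}=0\ \Rightarrow\ (x_s,x_t)\notin r^\theta.
\end{equation}
Since $E_{st}\leq E_{sh}\circ E_{ht}$, there is an intermediate point $x_h$. In the same way, $E_{sh}\leq E_{su}\circ E_{uh}$ gives a point $x_u$ between $x_s$ and $x_h$ for each $u$, and $E_{ht}\leq E_{hf}\circ E_{ft}$ gives a point $x_f$ between $x_h$ and $x_t$ for each $f$. Then
\[(x_u,x_f)\in(E_{uh}\circ E_{hf})^\theta=(E_{uh}+E_{hf})^\theta\cup E_{uf}^\theta.\]
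The $(s,t)$-entry of $E_{su}\circ(E_{uh}+E_{hf})\circ E_{ft}$ is $0$, so $(x_u,x_f)\in E_{uf}^\theta$ by \eqref{eq:avoid}.

Let $L[ue,\alpha]$, $L[uf,\alpha]$ and $L[ef,\alpha]$ be the least narrow matrices having the indicated literal as their entry at $(s,u)$, $(u,f)$ and $(f,t)$ respectively. We have $E_{su}\leq L[ue,0]+L[ue,1]$, and similarly in the other two cases. So there is a function $g$ on links with
\[(x_s,x_u)\in L[ue,g(ue)]^\theta,\quad (x_u,x_f)\in L[uf,g(uf)]^\theta,\quad (x_f,x_t)\in L[ef,g(ef)]^\theta.\]
As $w$ is odd, it differs from $\partial g$ at some flag $(u,e,f)$. Consider
\[r=L[ue,g(ue)]\circ L[uf,g(uf)]\circ L[ef,g(ef)].\]
A path $s,u',f',t$ can contribute to $r_{st}$ only if $u'\preceq u$, $(u',f')\succeq(u,f)$ and $f'\preceq f$, which forces $(u',f')=(u,f)$. Therefore
\[r_{st}=[ef,\,g(ue)+g(uf)+w(u,e,f)]\,[ef,g(ef)]=0.\]
But $(x_s,x_t)\in r^\theta$, contrary to \eqref{eq:avoid}.
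\end{proof}

\section{Signatures without Complement}
We now add all the remaining operations except complement. The last step of the construction uses an extra point $\infty$, as was done for demonic meets in \cite{HS20}.

Let $\s$ be $\K_w$ or $\Lat_w$. References to meets apply only to $\Lat_w$. Adjoin to $\s$ a new least element $\varepsilon$ that is an identity for $\circ$. Let $M(\s)$ consist of all pairs $(a,b)$ of elements of $\s\cup\{\varepsilon\}$, together with a new bottom $0$ and a new top $1$. Joins and meets of pairs are coordinatewise. Converse exchanges the coordinates and fixes $0,1$. Put
\[(a,b)\circ(c,d)=\begin{cases}1&\text{if }a,d\in\s\text{ or }b,c\in\s,\\ (a\circ c,\,d\circ b)&\text{otherwise.}\end{cases}\]
Products with $0$ are $0$, and all other products with $1$ are $1$.

\begin{definition}
The algebra $\s^\sharp$ consists of the $2\times2$ matrices with top left entry in $M(\s)$ and other entries in $\{0,1\}$. Joins, meets, $0$ and $1$ are entrywise. Converse transposes the matrix and takes the converse of its top left entry. Composition is the matrix product, where a product of two nonzero entries, not both top left entries, is $1$. The identity $1'$ is diagonal with entries $(\varepsilon,\varepsilon)$ and $1$. The matrix $\Ad(r)$ agrees with $1'$ in the rows where $r$ is zero, and is zero in the other rows.
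\end{definition}

\begin{lemma}\label{lem:sharp}
If $\s$ has an ordered representation, then $\s^\sharp$ is representable over a finite base, with $1$ universal. The families $(\K_w^\sharp)$ and $(\Lat_w^\sharp)$ are $(k,34k)$-local for every $k$.
\end{lemma}
\begin{proof}
Let $\theta$ be an ordered representation. Extend its base to a set $Z$ by adding a least point $\bot$ and a greatest point $\top$. For $a\in\s$ put
\[\tilde a=a^\theta\cup(\{\bot\}\times Z)\cup(Z\times\{\top\}),\]
and let $\tilde\varepsilon$ be the identity on $Z$. This is an ordered representation of $\s\cup\{\varepsilon\}$. For $a,b\in\s$, the points $\top$ and $\bot$ show that $\tilde a;\tilde b^\smile=\tilde a^\smile;\tilde b=Z\times Z$. Represent $(a,b)$ by $\tilde a\cup\tilde b^\smile$, and $0,1$ by $\emptyset,Z\times Z$. As the order is antisymmetric and not linear, this map is injective and preserves joins and meets. It clearly preserves converse. Expanding a composite into four terms and using reflexivity gives the stated product. So $M(\s)$ is represented, and each of its nonzero members has domain and range $Z$.

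Now add a point $\infty$, and read a matrix as the union of four relations, with rows and columns corresponding to $Z$ and $\{\infty\}$. The fact about domains and ranges shows that composition and $\Ad$ are represented correctly.

An element of $\s^\sharp$ involves at most two elements of $\s$. Each basic operation of $\s^\sharp$ is computed from basic operations of $\s$ applied directly to these elements, and isomorphisms of $\s$ lift coordinatewise. So locality follows from Lemmas~\ref{lem:L} and~\ref{lem:K0}.
\end{proof}

\begin{theorem}\label{thm:pos}
Let $\Sigma$ omit complement and contain $(\cup,;)$, $(\sqcup,;)$ or $(\sqcup,*)$. For each $k$ there are two finite $\Sigma$-structures that satisfy the same $k$-variable sentences, one representable over a finite base and the other not representable. Hence $R(\Sigma)$ is not finite variable axiomatisable.
\end{theorem}
\begin{proof}
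Take $m>136(k+3)$. Let $\s_w$ be $\Lat_w$ if $\Sigma$ contains $\cap$ or $\sqcap$, and $\K_w$ otherwise. By Lemmas~\ref{lem:game} and~\ref{lem:sharp}, there is an odd $w$ such that $\s_0^\sharp$ and $\s_w^\sharp$ satisfy the same $k$-variable sentences. In the finite representation of $\s_0^\sharp$, each symbol of $\Sigma$ is defined by a term or an equation, as in the introduction. For transitive closure we use a sufficiently long sum of powers. Apply the same definitions in $\s_w^\sharp$. The resulting $\Sigma$-structures still satisfy the same $k$-variable sentences, and the first is representable over a finite base.

Suppose that $\theta$ represents the second. For $a\in\s_w$ put
\[\hat a=\begin{pmatrix}(a,\varepsilon)&1\\0&1\end{pmatrix},\qquad \delta=\begin{pmatrix}0&1\\0&1\end{pmatrix}.\]
The map $a\mapsto\hat a$ embeds $\s_w$ in $\s_w^\sharp$, and we have $\delta\leq\hat a$ and $\hat a\circ\delta=\delta$. All these matrices have antidomain $0$, so on them each abstract demonic operation agrees with its angelic counterpart.

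We claim that $a\mapsto\hat a^\theta$ is an angelic representation of $\s_w$. This is immediate if neither $\sqcup$ nor $\sqcap$ is in $\Sigma$. Otherwise $\delta\sqcup\hat a=\hat a$ or $\delta\sqcap\hat a=\delta$ gives $\dom(\hat a^\theta)\subseteq\dom(\delta^\theta)$. The equation $\hat a\circ\delta=\delta$, read with either composition, gives the reverse inclusion. So these relations have a common domain, and on them $\sqcup,\sqcap$ coincide with $\cup,\cap$. If $*\in\Sigma$, then $\hat a^\theta*\delta^\theta=\delta^\theta$ shows that the range of $\hat a^\theta$ lies in the common domain, so $*$ coincides with ordinary composition as well. This proves the claim, which contradicts Lemma~\ref{lem:L} or Lemma~\ref{lem:Kw}.
\end{proof}

One may prefer to admit $R\sqcap S$ only when it is a greatest lower bound for $\sqsubseteq$. The theorem holds for $(\sqcup,\sqcap,;)$ under that convention too. Restrict both algebras to $\delta$ and the elements $\hat a$. The resulting family is still local, and in our representation every relation relates every point to $\infty$, so the demonic meets are greatest lower bounds.

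\section{Signatures without Converse}
With complement available, the elements used above could be separated from their chains and then joined together. We therefore move to infinite algebras, where limit points prevent this separation.

Let $n=m^2$. List the vertices as $u_0,\dots,u_{n-1}$ and the faces as $f_0,\dots,f_{n-1}$, and identify each $D_c$ with $D=\F^4$. Let $Y_0$ be a single point, of \emph{level} $0$. Let $Y_{i+1}$ be the one-point compactification of the disjoint union of $\omega$ copies of $Y_i$, where the new point has level $i+1$. Colour the level $i$ points of these copies with elements of $D$, using each colour infinitely often. Put $Y=Y_n$, and give its point of level $n$ the colour $0$.

The space $Y$ is countable and compact. The \emph{height} of a nonempty clopen set is the greatest level of its points. Only finitely many of its points have this level, and we call the set \emph{simple} if there is just one, its \emph{top}. Every nonempty clopen set splits into finitely many simple sets of the same height. The following is a coloured form of the classical argument of Mazurkiewicz and Sierpi\'nski \cite{MS}.

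\begin{lemma}\label{lem:homeo}
Let $Y$ be partitioned into finitely many clopen pieces. Let $\gamma_0,\dots,\gamma_n\in D$, with $\gamma_i=0$ whenever $i$ is the height of a piece. There is a homeomorphism of $Y$ that preserves each piece, preserves levels, and adds $\gamma_i$ to the colour of every point of level $i$.
\end{lemma}
\begin{proof}
We show by induction on $i$ that if $Z,Z'$ are simple of height $i$, and the colours of their tops differ by $\gamma_i$, then some homeomorphism $Z\to Z'$ has the required effect on levels and colours. For $i=0$ both sets are singletons. For $i>0$, the set $Z$ contains all but finitely many of the copies of $Y_{i-1}$ that converge to its top. What remains, apart from the top, is empty or is a clopen set of smaller height. Split this remainder into simple sets, and attach those of height below $i-1$ to one of the copies. Thus $Z$ is the one-point compactification of a disjoint union of simple sets of height $i-1$, and each colour occurs at infinitely many of their tops. The same holds for $Z'$. Pair these sets off so that the top colours differ by $\gamma_{i-1}$, apply the induction hypothesis, and extend to the compactifications.

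Now split each piece into simple sets of its own height, and apply this to each of them with $Z=Z'$.
\end{proof}

A point $(y,d)$ of $Y\times D$ has the level of $y$, and its \emph{value} is $d$ plus the colour of $y$. The sets $\{y\}\times D$ are the \emph{fibres}. Heights of clopen subsets of $Y\times D$ are defined as before.

Let $G=\mathbb Z_n\times\mathbb Z_n$. For $0\leq i,j<n$ put $\lambda(i,0)=i$ and $\mu(0,j)=j$, and let $\lambda,\mu$ take the value $n$ elsewhere on $G$. Let $a,a'\in G$ and $z,z'\in Y\times D$.
\begin{itemize}
\item The pair $(z,z')$ \emph{fits} $(a,a')$ if its levels are at least $\lambda(a)$ and $\mu(a')$ respectively.
\item It \emph{$w$-clashes} at $(a,a')$ if its levels are exactly $i=\lambda(a)<n$ and $j=\mu(a')<n$, and its values, read in $D_{u_i}$ and $D_{f_j}$, are not $w$-compatible.
\end{itemize}

\begin{definition}\label{def:base}
The base $P$ is the disjoint union of six \emph{sorts}
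\[P_s=P_t=G,\qquad P_h=G\times\omega,\qquad P_l=P_r=G\times\omega\times\omega,\qquad P_v.\]
The first coordinate of any point $p$ is its \emph{shift} $\sh p$. In $P_l,P_h,P_r$ the last coordinate is its \emph{tag}. A \emph{class} is a subset of $P_l$ or $P_r$ obtained by fixing the first two coordinates. The sort $P_v$ consists of all pairs $(b,F)$, with $b\in G$ and $F:P_l\cup P_r\to Y\times D$, that satisfy the following.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item\label{v1} $F$ maps each class onto a fibre, taking each point of that fibre infinitely often.
\item\label{v2} For each $a\in G$, the images of the classes of shift $b+a$ in $P_l$ are exactly the fibres of level at least $\lambda(a)$, each occurring for infinitely many classes. The same holds for $P_r$ and $\mu$.
\item\label{v3} If $p\in P_l$ and $q\in P_r$ have the same tag, then $(F(p),F(q))$ does not $0$-clash at $(\sh p-b,\sh q-b)$.
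\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:realise}
Let $p\in P_l$, $q\in P_r$ and $b\in G$. Suppose that $(z,z')$ fits $(\sh p-b,\sh q-b)$ and, if $p,q$ have the same tag, does not $0$-clash there. Then infinitely many $(b,F)\in P_v$ have $F(p)=z$ and $F(q)=z'$.
\end{lemma}
\begin{proof}
Assign fibres to classes as in \eqref{v2}, giving the classes of $p,q$ the fibres of $z,z'$. There are infinitely many ways to do so. Call a class \emph{tight} if its fibre has the least level permitted by \eqref{v2} and this level $i$ is less than $n$. Associate such a class with the cell $u_i$ if it lies in $P_l$, and with $f_i$ if it lies in $P_r$.

Assign a $0$-solution to each tag, using every solution infinitely often. On a tight class, let $F$ send each point to the member of the fibre whose value is the one given to the associated cell by the solution of its tag. By Lemma~\ref{lem:sol}, this satisfies \eqref{v1}, and the solutions can be assigned so that $F$ takes the required values at $p$ and $q$ if their classes are tight. On the other classes define $F$ in any way that satisfies \eqref{v1} and the requirements at $p,q$. Only tight classes can produce a clash, and on them points with the same tag follow the same solution. So \eqref{v3} holds.
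\end{proof}

Order the sorts by $s<l<h<r<t$ and $l<v<r$, with $h,v$ incomparable. For each pair of sorts $(\rho,\rho')$ we specify a Boolean algebra of subsets of $P_\rho\times P_{\rho'}$.
\begin{itemize}
\item If $\rho\not\leq\rho'$, it contains only the empty and full relations.
\item If $\rho=\rho'$, it is generated by the identity and, for $\rho\in\{l,r\}$, the relation $E_\rho$ of lying in the same class.
\item For $(l,v)$ and $(v,r)$ it consists, respectively, of the relations
\[x^l=\{(p,(b,F)):F(p)\in x\},\qquad x^r=\{((b,F),q):F(q)\in x\},\]
where $x$ ranges over the clopen subsets of $Y\times D$.
\item For all other $\rho<\rho'$, it is generated by the relations
\[\Delta^a_{\rho\rho'}=\{(p,q):\sh q-\sh p=a\}\qquad(a\in G)\]
and, if $\rho,\rho'\in\{l,h,r\}$, the relation $T$ of having the same tag.
\end{itemize}
Let $\B_0$ consist of the relations on $P$ whose restriction to each $P_\rho\times P_{\rho'}$ lies in the specified algebra. It is a Boolean algebra with top $P\times P$, and it contains the identity.

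\begin{lemma}\label{lem:closed}
The maps $x\mapsto x^l$ and $x\mapsto x^r$ are injective, and $\B_0$ is closed under composition.
\end{lemma}
\begin{proof}
Every nonempty relation specified for $(\rho,\rho')$ has domain $P_\rho$ and range $P_{\rho'}$. For $x^l$, the claim about the domain follows from Lemma~\ref{lem:realise} with $b=\sh p$ and $z'$ of level $n$, and the claim about the range follows from \eqref{v1} and \eqref{v2} with $a=0$. The case of $x^r$ is symmetric and the others are clear. In particular the two Boolean homomorphisms are injective.

It suffices to compose a nonempty relation for $(\rho,\rho')$ with a nonempty relation for $(\rho',\rho'')$. If $\rho\not\leq\rho'$ or $\rho'\not\leq\rho''$, the result is full by the previous paragraph. So assume $\rho\leq\rho'\leq\rho''$. The case $\rho=\rho''$ is immediate, since each sort has at least three points, and $P_l,P_r$ have infinitely many classes, all infinite.

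Consider the group generated by translations of all shifts, permutations of all tags, and independent permutations of the middle coordinates of $P_l$ and of $P_r$. It acts on $P_v$ by translating $b$ and transporting $F$, and it preserves every member of $\B_0$. If $\rho<\rho''$ and neither is $v$, its orbits on $P_\rho\times P_{\rho''}$ are the atoms of the specified algebra. So the composite, being invariant, lies in that algebra.

There remain composites that end or begin in $P_v$. Let $x$ be nonempty, of height $i$, and let $\bar x$ be the union of the fibres that meet $x$, which is clopen. Conditions \eqref{v1} and \eqref{v2} give
\begin{equation}\label{eq:left}
\begin{gathered}
\Delta^a_{sl};x^l=\bigcup\{\Delta^b_{sv}:\lambda(a-b)\leq i\},\\
(E_l\setminus1');x^l=\bar x^{\,l},\qquad ((P_l\times P_l)\setminus E_l);x^l=P_l\times P_v.
\end{gathered}
\end{equation}
Inequality on $P_s$ followed by $\Delta^b_{sv}$ gives the complement of $\Delta^b_{sv}$ in $P_s\times P_v$. Either $x^l$ or $\Delta^b_{sv}$ followed by inequality on $P_v$ gives a full relation, by Lemma~\ref{lem:realise}. Together with the identity laws and additivity, this covers the composites that end in $P_v$. Those that begin there are mirror images. In particular, $x^r;\Delta^a_{rt}=\bigcup\{\Delta^b_{vt}:\mu(b-a)\leq i\}$.
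\end{proof}

\begin{definition}\label{def:Bw}
The algebra $\B_w$ has the same universe, Boolean operations and identity as $\B_0$. Its composition is computed sort by sort as in $\B_0$, with one exception. The product $x^l\circ y^r$ consists of those $(p,q)\in P_l\times P_r$ for which there are $b\in G$ and $(z,z')\in x\times y$ such that $(z,z')$ fits $(\sh p-b,\sh q-b)$ and, if $p,q$ have the same tag, does not $w$-clash there.
\end{definition}

This condition depends only on $\sh q-\sh p$ and on whether the tags agree, so it defines an element of the algebra. For $w=0$ it describes the actual composite, by Definition~\ref{def:base} and Lemma~\ref{lem:realise}.

\begin{lemma}\label{lem:Blocal}
The family $(\B_w)$ is $(k,2^{16k+3})$-local for every $k$.
\end{lemma}
\begin{proof}
Let $\bar c$ be a $k$-tuple. Each entry has a component $x^l$, and $x$ has sixteen sections $\{y:(y,d)\in x\}$. All these sections together partition $Y$ into at most $2^{16k}$ clopen \emph{left pieces}. The components $x^r$ similarly give \emph{right pieces}. Let $S(\bar c)$ contain the four links $u_ie$ whenever $i<n$ is the height of a left piece, and the four links $ef_j$ whenever $j<n$ is the height of a right piece.

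For \eqref{loc1} we need only consider $x^l\circ y^r$, where $x,y$ are nonempty, of heights $i,j$. In Definition~\ref{def:Bw} we may insist that $z,z'$ have levels $i,j$, because raising a level in a fitting pair preserves fitting and excludes a clash. So the product depends on $w$ only if $i,j<n$, and then only at the flags containing $u_i$ and $f_j$. As $i$ is the height of a left piece, each of these flags contains a link from $S(\bar c)$.

For \eqref{loc2}, let $g$ vanish on $S(\bar c)$. Apply Lemma~\ref{lem:homeo} to the left pieces, with $\gamma_i(e)=g(u_ie)$ and $\gamma_n=0$, and let the homeomorphism act on the first coordinate of $Y\times D$. This permutes the relations $x^l$. Permute the relations $x^r$ in the same way, using the right pieces and $\gamma_j(e)=g(ef_j)$. Leave all other components alone. The result is a Boolean automorphism that fixes $\bar c$ and $1'$. It preserves heights and commutes with $x\mapsto\bar x$, so by the proof of Lemma~\ref{lem:closed} it preserves all products other than $x^l\circ y^r$. Finally, translating values by these vectors turns $w$-compatibility into $(w+\partial g)$-compatibility. So we have an isomorphism $\B_w\to\B_{w+\partial g}$.
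\end{proof}

\begin{lemma}\label{lem:Bw}
If $w$ is odd then the $(-,\cup,;)$-reduct of $\B_w$ is not representable.
\end{lemma}
\begin{proof}
Suppose that $\theta$ is a representation, and take $(x_s,x_t)\in(\Delta^0_{st})^\theta$. The factorisations $\Delta^0_{st}=\Delta^0_{sv}\circ\Delta^0_{vt}=\Delta^0_{sh}\circ\Delta^0_{ht}$ give intermediate points $x_v$ and $x_h$. All points chosen in this proof lie in one class of the equivalence relation $1^\theta$. So every pair of them lies in $c^\theta$ or in $(-c)^\theta$, for every $c\in\B_w$.

For $i<n$ choose a simple set $Z_i$ of height $i$. Put $a=(i,0)$ and $c=(Z_i\times D)^l$. By \eqref{eq:left} we have $\Delta^0_{sv}\leq\Delta^a_{sl}\circ c$, so there is a point $p'$ with $(x_s,p')\in(\Delta^a_{sl})^\theta$ and $(p',x_v)\in c^\theta$. As $\Delta^a_{sl}\circ(-\Delta^{-a}_{lh})$ is disjoint from $\Delta^0_{sh}$, we get $(p',x_h)\in(\Delta^{-a}_{lh})^\theta$. Next, $\Delta^{-a}_{lh}=E_l\circ(\Delta^{-a}_{lh}\cap T)$, so there is a point $p_i$ with
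\[(p',p_i)\in E_l^\theta,\qquad (p_i,x_h)\in(\Delta^{-a}_{lh}\cap T)^\theta.\]
Since $Z_i\times D$ is a union of fibres, $E_l\circ(-c)$ is disjoint from $c$. Hence $(p_i,x_v)\in c^\theta$, and so $(p_i,x_v)\in((Z_i\times\{d_i\})^l)^\theta$ for some $d_i\in D$.

The mirror argument, starting from $(x_v,x_t)$, gives for each $j<n$ a point $q_j$ and some $d'_j\in D$ with
\[(x_h,q_j)\in(\Delta^{(0,j)}_{hr}\cap T)^\theta,\qquad (x_v,q_j)\in((Z_j\times\{d'_j\})^r)^\theta.\]
Let $\sigma_{u_i}$ be the value of the unique point of level $i$ in $Z_i\times\{d_i\}$, and let $\sigma_{f_j}$ be the value of the unique point of level $j$ in $Z_j\times\{d'_j\}$.

Compose from $p_i$ to $q_j$, once through $x_h$ and once through $x_v$. This shows that $\Delta^{(-i,j)}_{lr}\cap T$ meets $(Z_i\times\{d_i\})^l\circ(Z_j\times\{d'_j\})^r$. Take $(p,q)$ in the intersection, and take $b,z,z'$ as in Definition~\ref{def:Bw}. Both $z$ and $z'$ have level less than $n$, so $\sh p-b$ has the form $(i',0)$ and $\sh q-b$ has the form $(0,j')$. Their difference forces $i'=i$ and $j'=j$. Hence $z,z'$ are the points that define $\sigma_{u_i},\sigma_{f_j}$. They do not $w$-clash, so these values are $w$-compatible. Thus $\sigma$ is a $w$-solution, contrary to Lemma~\ref{lem:sol}.
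\end{proof}

\begin{theorem}\label{thm:bool}
Let $\Sigma$ omit converse and contain $(-,\cup,;)$ or $(-,\cap,;)$. For each $k$ there are two countable $\Sigma$-structures that satisfy the same $k$-variable sentences, exactly one of which is representable. Hence $R(\Sigma)$ is not finite variable axiomatisable.
\end{theorem}
\begin{proof}
The bound in Lemma~\ref{lem:Blocal} does not depend on $m$. So for large $m$, Lemma~\ref{lem:game} gives an odd $w$ such that $\B_0$ and $\B_w$ satisfy the same $k$-variable sentences. Both algebras are countable, since $Y$ has countably many clopen sets.

Every symbol of $\Sigma$ is defined in the concrete algebra $\B_0$ by a term or an equation. Antidomain and range are $1'\cap-(R;1)$ and $1'\cap(1;R)$, and the demonic operations are defined from these. Transitive closure is a fixed sum of powers, because the one-generated subalgebras have bounded size. Indeed, the operations never split the left and right pieces of an element, and the algebras for all other pairs of sorts are finite.

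Use the same definitions in $\B_w$. A $\Sigma$-representation of the resulting structure would be a $(-,\cup,;)$-representation of $\B_w$, contrary to Lemma~\ref{lem:Bw}.
\end{proof}

\section{Finite Variable Axiomatisability}
Together with earlier work, the two theorems separate three kinds of representation class.
\[
\begin{array}{l|l|l}
&\mbox{signatures}&\mbox{source}\\ \hline
\mbox{finitely many axioms}&(\subseteq,;),\ (\cap,;),\ (\sqsubseteq,*)&\mbox{\cite{Zar,BS,HMS}}\\ \hline
\mbox{finitely many variables,}&(\sqsubseteq,;)&\mbox{\cite{HS20}}\\
\mbox{infinitely many axioms}&&\\ \hline
\mbox{infinitely many variables}&(\cup,;),\ (\sqcup,;),\ (\sqcup,*),\ (\sqcup,\sqcap,;)&\mbox{Theorem~\ref{thm:pos}}\\
&(0,1,\cup,\cap,1',{}^\smile,;)&\mbox{Theorem~\ref{thm:pos}}\\
&(0,1,-,\cup,\cap,1',;)&\mbox{Theorem~\ref{thm:bool}}
\end{array}
\]
The finite stages of a first-order recursion on finitely many predicates can all be written with a fixed number of variables. So no such recursion can axiomatise a class of the third kind, and the method of \cite{HS20} cannot be extended from demonic refinement to demonic join. Likewise, a sentence of quantifier depth $k$ can be rewritten with $k$ variables, so none of these classes has an axiomatisation of bounded quantifier depth.

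Our construction fails when complement and converse are both present. The composite $(\Delta^a_{sl})^\smile;\Delta^0_{sv}$ then reveals the difference of shifts between $P_l$ and $P_v$, which the relations $x^l$ were designed to omit. With that difference available, a single element can record a value at every vertex. The original question therefore remains, as does the case of a signature with no join.

\begin{problem}[\cite{HH}]
Is RRA finite variable axiomatisable?
\end{problem}

\begin{problem}
Is $R(\cap,{}^\smile,;)$ finite variable axiomatisable?
\end{problem}

\end{document}
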